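\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}

\title{On the longest waits for new sites and starving random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the waiting times between visits to new sites for symmetric random walks on $\Z^d$ which are normally attracted to an elliptically contoured stable law of index $\alpha<d$. The class contains the simple random walk in dimensions $d\geq3$ and the transient isotropic L\'evy flights. We prove that the long waits converge to a Poisson process, and that the longest one is asymptotically Gumbel. The Gumbel law was predicted by R\'egnier, Dolgushev and B\'enichou. The predicted normalization turns out to be incorrect, and we find the correct one. As an application, we obtain the joint limit law of the lifetime, the food intake and the final position of a starving random walk.
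\end{abstract}

\section{Introduction}

A transient random walk $(S_k)$ on $\Z^d$ finds new sites at a positive rate. Now and then, however, it lingers in territory it has already seen. Let $0=T_0<T_1<\cdots$ be the times at which the walk is at a site not visited before, and put
\[
Y_i=T_i-T_{i-1}\,,\qquad M_n=\max\{Y_1,\ldots,Y_n\}\,.
\]
The large values among the waits $Y_i$ decide the fate of the \emph{starving random walk} of B\'enichou and Redner~\cite{BR}. In that model each site holds one unit of food, which is eaten at the first visit, and the walker dies after $t$ consecutive steps without food. Its food intake and lifetime are therefore
\begin{equation}\label{e:life}
I_t=\min\{i:Y_i>t\}\qquad\mbox{and}\qquad L_t=T_{I_t-1}+t\,.
\end{equation}

Erd\H{o}s and R\'ev\'esz~\cite{ER} studied the wait for a new site together with the largest ball covered by the simple random walk in $n$ steps. For $d\geq3$ they showed that this ball has radius $(\log n)^{1/(d-2)+o(1)}$. In the plane, Dembo, Peres and Rosen~\cite{DPR} proved that the longest waits near time $n$ have length $n^{1/2+o(1)}$. Distributional questions in the transient case have been treated by simulation and heuristics. The simulations in~\cite{BR} indicated that $\log\EE L_t$ grows like a power of $t$. For walks with displacement of order $k^{1/\alpha}$ after $k$ steps, R\'egnier et al.~\cite{RDRB} predicted that a typical wait has the tail $\exp(-ct^{d/(d+\alpha)})$. Assuming this tail, and treating the waits as independent, R\'egnier, Dolgushev and B\'enichou~\cite{RDB} arrived at a Gumbel law for $M_n$, with mean of order $(\log n)^{1+\alpha/d}$ and standard deviation of order $(\log n)^{\alpha/d}$. They also predicted that $\log\EE L_t$ is of order $t^{d/(d+\alpha)}$. We know of no proof of a limit law for $M_n$ or $L_t$ in the transient case.

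Our aim is to describe the joint limit of all the long waits. We assume that the steps $X_i=S_i-S_{i-1}$ are iid and symmetric, that their support generates $\Z^d$, and that their characteristic function $\chi$ satisfies
\begin{equation}\label{e:ass}
1-\chi(\theta)\sim\psi(\theta):=(\theta\cdot\Sigma\theta)^{\alpha/2}\,,\qquad\theta\to0\,,
\end{equation}
where $\Sigma$ is positive definite, $0<\alpha\leq2$, and
\[
\kappa:=\alpha/d<1\,.
\]
For $d\geq3$, any such walk with finite variance satisfies \eqref{e:ass} with $\alpha=2$. We show that the waits, suitably normalized, converge to a Poisson process. In particular $M_n$ has a Gumbel limit, and all its moments converge. The shape of the limit is thus the predicted one, but the scales are not:
\[
\EE M_n\sim c_1\frac{(\log n)^{d/(d-\alpha)}}{(\log\log n)^{\alpha/(d-\alpha)}}\,,\qquad
\sqrt{\mathrm{Var}\,M_n}\sim c_2\Big(\frac{\log n}{\log\log n}\Big)^{\alpha/(d-\alpha)},
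\]
with explicit constants. For the starving walk we prove that $L_t/\EE L_t$ is asymptotically exponential and that
\[
\log\EE L_t\sim c_3\,t^{1-\alpha/d}(\log t)^{\alpha/d}\,.
\]
We also find the limit law of the position at death. The discrepancy with \cite{RDRB,RDB} has a simple source. Those papers take the cost of visiting every site of a ball to be proportional to its volume, whereas it is of the order of its capacity times the logarithm of its radius. They also discuss fractal media, which we do not treat.

Large deviation estimates give the logarithm of the tail of a wait, which is not enough for a limit law. One needs the ratio of the tail at two nearby levels up to a factor $1+o(1)$, and one has to discard the remote past of the walk with the same relative precision. The main tool for the first task is a ratio limit theorem which holds for every symmetric nonnegative matrix of polynomial size (Lemma~\ref{l:ratio}). It requires no spectral gap and no knowledge of the shape of the visited region. Once the waits are reduced to independent blocks, we use the point process approach to extremes, see Resnick~\cite{Res}. For iid data, extremes and partial sums were treated jointly up to a random time by Basrak and \v{S}poljari\'c~\cite{BS}.

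Section~\ref{s:prel} fixes the notation and collects some estimates for the walk. In section~\ref{s:tail} we show that a typical wait is in the Gumbel maximum domain of attraction. Section~\ref{s:ext} contains the Poisson limit, and section~\ref{s:starve} is devoted to the starving walk.

\section{Preliminaries}\label{s:prel}

We write $p_n(x)=\PP(S_n=x)$ and $p=p_1$, and denote by $P$ the transition operator. The letters $c,C$ stand for positive constants which may change from line to line. By \eqref{e:ass} and irreducibility,
\begin{equation}\label{e:chi}
c|\theta|^\alpha\leq1-\chi(\theta)\leq C|\theta|^\alpha\,,\qquad\theta\in[-\pi,\pi]^d\,.
\end{equation}
Hence the walk is transient, and its Green function $G=\sum_np_n$ has the integrable Fourier transform $1/(1-\chi)$. In particular $G$ vanishes at infinity. Put $g=G(0)$. The law of large numbers for the range (see Spitzer~\cite{Sp}) says that
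\begin{equation}\label{e:lln}
T_i/i\to g\qquad\mbox{a.s.}
\end{equation}
If we integrate $1-\chi^n\leq n(1-\chi)$ against a Gaussian law with covariance $r^{-2}I$ and use L\'evy's maximal inequality, we get
\begin{equation}\label{e:trunc}
\EE\min\{1,|X_1|^2/r^2\}\leq Cr^{-\alpha}\,,\qquad\PP\Big(\max_{k\leq n}|S_k|>r\Big)\leq Cnr^{-\alpha}\,.
\end{equation}
We shall also use
\begin{equation}\label{e:hit}
p_n(x)\leq Cn^{-1/\kappa}\,,\qquad\PP(S_k=x\mbox{ for some }k\geq0)\geq c(1+|x|)^{-d}\,.
\end{equation}
The first bound follows from \eqref{e:chi} by Fourier inversion. The second follows from the local limit theorem for the lazy version of the walk at time $\lceil|x|^\alpha\rceil$, because the limiting density is continuous and strictly positive.

Extend the steps to an iid sequence indexed by $\Z$, keep $S_0=0$, and set
\[
R=\{S_k:k\leq0\}\,,\qquad R_m=\{S_{-m},\ldots,S_0\}\,,\qquad K_t=\{S_0,\ldots,S_t\}\,.
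\]
The set $R$ is independent of $K_t$ and is distributed as the full range of the walk. Define
\[
f(t)=\PP(K_t\subset R)\,,\qquad u(t)=\PP(K_t\subset R,\ S_k\neq0\mbox{ for all }k<0)\,.
\]
Noninteger arguments are rounded down. Both functions are nonincreasing. Since $K_t\subset R$ means that each of the steps $1,\ldots,t$ leads to a site visited earlier, stationarity gives
\begin{equation}\label{e:fu}
u(t)=f(t)-f(t+1)\,.
\end{equation}
By a \emph{typical wait} we mean a random variable $Y$ with $\PP(Y>t)=g\,u(t)$. Its law is the limit, as $k\to\infty$, of the law of the wait starting at time $k$, given that $S_k$ is a new site.

For $A\subset\Z^d$ let $q_A(x,t)=\PP(x+K_t\subset A)$. For finite $A$, let $\rho(A)$ be the spectral radius of the matrix $(p(x-y))_{x,y\in A}$, with $\rho(\emptyset)=0$. By the Perron--Frobenius theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:PF}
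\rho(A)^t\leq\max_xq_A(x,t)\leq|A|^{1/2}\rho(A)^t\,.
\end{equation}
Write $Q_r=[-r,r]^d\cap\Z^d$. Then, for $r,t\geq1$ and $y\in\Z^d$,
\begin{equation}\label{e:box}
\EE\,\rho\big(R\cap(y+Q_r)\big)^t\leq Cr^{2d}f(t)\,.
\end{equation}
Indeed, by the strong Markov property at the first entrance to $y+Q_r$, it is enough to consider $R\cap Q_{2r}$. A walk started at $x\in Q_{2r}$ hits $0$ with probability at least $cr^{-d}$, and afterwards traces a copy of $R$. Thus $f(t)\geq cr^{-d}\,\EE q_R(x,t)$. Now sum over $x$ and use \eqref{e:PF}.

Next, we introduce the Dirichlet forms
\[
\cD(\varphi)=\langle\varphi,(I-P)\varphi\rangle\,,\quad\varphi\in\ell^2(\Z^d)\,,\qquad
\cE(F)=(2\pi)^{-d}\int\psi\,|\widehat F|^2\,,\quad F\in L^2(\R^d)\,.
\]
For a Schwartz function $F$ and $F_r(x)=F(x/r)$, $x\in\Z^d$, the Poisson summation formula yields
\begin{equation}\label{e:scale}
r^{-d}\|F_r\|_2^2\to\|F\|_2^2\,,\qquad r^{\alpha-d}\,\cD(F_r)\to\cE(F)\,,\qquad r\to\infty\,.
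\end{equation}
Let $B$ be the ellipsoid $\{x:x\cdot\Sigma^{-1}x<\mathrm{const}\}$ of unit volume. Its principal eigenvalue and its capacity are the positive numbers
\[
\Lambda=\inf\{\cE(F):\|F\|_2=1,\ F=0\mbox{ off }B\}\,,\qquad\Gamma=\inf\{\cE(F):F\geq1\mbox{ on }B\}\,.
\]
As $B$ is convex, both infima can be restricted to nonnegative $F\in C_c^\infty$, by dilation, truncation and mollification. The form $\cE$ does not increase under normal contractions. Nor does it increase under symmetric decreasing rearrangement, taken in coordinates in which $B$ is a ball (see Almgren and Lieb~\cite{AL}). By scaling we obtain the Faber--Krahn and isocapacitary inequalities
\begin{equation}\label{e:FK}
\cE(F)\geq\Lambda\,|\{F\neq0\}|^{-\kappa}\|F\|_2^2\,,\qquad\cE(F)\geq\Gamma\,|\{|F|\geq1\}|^{1-\kappa}\,.
\end{equation}
We need approximate lattice versions of them.

\begin{lemma}\label{l:iso}
For every $\eps>0$ there are $\beta$ and $V_0$ such that the following holds for $V\geq V_0$ and $\varphi\in\ell^2(\Z^d)$.
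\begin{itemize}
\item[(i)] If $|A|\leq V$, then $\cD(\varphi)+\beta V^{-\kappa}\|\varphi\one_{A^c}\|_2^2\geq(1-\eps)\Lambda V^{-\kappa}\|\varphi\|_2^2$.
\item[(ii)] If $\varphi\geq1$ on at least $V$ sites, then $\cD(\varphi)\geq(1-\eps)\Gamma V^{1-\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, and choose $\delta\in(0,1)$ so that $\psi\leq(1+\eta)(1-\chi)$ for $|\theta|\leq\delta$. Let $\widetilde\varphi$ be equal to $\varphi(x)$ on the unit cube centered at $x$. Its Fourier transform is $\widehat\varphi s$, where $|s|\leq1$ and $1-s(\theta)^2\leq C|\theta|^2$. Define $F$ by $\widehat F=\widehat\varphi s\one_{\{|\theta|\leq\delta\}}$. Then $\cE(F)\leq(1+\eta)\cD(\varphi)$ and, by \eqref{e:chi},
\[
\|F-\widetilde\varphi\|_2^2=\|\varphi\|_2^2-\|F\|_2^2=(2\pi)^{-d}\int_{[-\pi,\pi]^d}|\widehat\varphi|^2\big(1-s^2\one_{\{|\theta|\leq\delta\}}\big)\leq C_\eta\cD(\varphi)\,.
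\]

In (i), take $\beta=4\Lambda\eta^{-4}$. We may assume that $\|\varphi\|_2=1$ and that the left side is at most $\Lambda V^{-\kappa}$. Let $\widetilde A$ be the union of the cubes centered in $A$. For large $V$, the $L^2$ norm of $F$ is at most $\eta^2$ off $\widetilde A$ and at least $1-\eta^2$ on $\widetilde A$. So $(|F|-\eta V^{-1/2})_+$ has norm at least $1-\eta-\eta^2$ and vanishes outside a set of measure $(1+\eta^2)V$. Apply the first inequality in \eqref{e:FK} to this function.

In (ii) we may assume that $\cD(\varphi)\leq\Gamma V^{1-\kappa}$. Then $F\geq1-\eta$ on a set of measure $V-o(V)$, and the second inequality in \eqref{e:FK} applies to $F/(1-\eta)$.
\end{proof}

\section{The tail of a typical wait}\label{s:tail}

Define
\begin{equation}\label{e:H}
H(t)=\Big(\frac{\Lambda t}{1-\kappa}\Big)^{1-\kappa}(g\Gamma\log t)^\kappa\,,\qquad a(t)=\frac{t}{(1-\kappa)H(t)}\,.
\end{equation}
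Thus $a(t)$ is a constant multiple of $(t/\log t)^\kappa$.

\begin{thm}\label{t:tail}
As $t\to\infty$, we have $-\log\PP(Y>t)\sim H(t)$ and
\[
\frac{\PP(Y>t+x\,a(t))}{\PP(Y>t)}\to e^{-x}\,,\qquad x\in\R\,.
\]
Both statements also hold with $f(t)$ in place of $\PP(Y>t)$, and $u(t)\sim f(t)/a(t)$.
\end{thm}

The proof takes up the three subsections below.

\subsection{Logarithmic asymptotics}

For $K_t\subset R$ to occur, the future has to keep its range small and the past has to cover that range. We estimate the two costs separately. For volumes $V$ of order $t^{d/(d+\alpha)}$ the next bound goes back to Donsker and Varadhan~\cite{DV}, see also Bolthausen~\cite{Bo} for the Wiener sausage at larger volumes. We need it for $V$ of order $t/\log t$.

\begin{lemma}\label{l:range}
For every $\eps>0$ there is $\delta>0$ such that
\[
\PP(|K_t|\leq V)\leq\exp\{-(1-\eps)\Lambda tV^{-\kappa}\}\qquad\mbox{whenever }1/\delta\leq V\leq\delta t\,.
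\]
\end{lemma}

\begin{proof}
Put $\lambda=\Lambda V^{-\kappa}$ and $\ell=\lceil V^\kappa\rceil$, so that $\Lambda\leq\lambda\ell\leq2\Lambda$. We cut time into blocks of length $J\ell$, with $J$ to be fixed. Take a set $A$ with $|A|\leq V$, start the walk at any $x$, and let $N$ be the number of times in $[1,J\ell]$ spent outside $A$.

With $\beta$ from Lemma~\ref{l:iso}, let $w=1$ on $A$ and $w=(1+\beta V^{-\kappa})^{-1/2}$ off $A$. For large $V$, that lemma gives
\[
\|\varphi\|_2^2-\langle w\varphi,P(w\varphi)\rangle=\cD(w\varphi)+\beta V^{-\kappa}\|w\varphi\one_{A^c}\|_2^2\geq(1-2\eps)\lambda\|\varphi\|_2^2\,.
\]
The operator $wPw$ has a symmetric nonnegative kernel, so its norm is at most $e^{-(1-2\eps)\lambda}$. If $N\leq\ell/2$, then $S_k\in A$ for at least half of the times $k\in(J\ell-\ell,J\ell]$, and $\prod_{j=\ell}^kw(S_j)^2\geq e^{-\beta}$ for each of them. Therefore, with the maximum taken over that interval,
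\begin{align*}
\PP_x(N\leq\ell/2)&\leq2e^\beta\max_k\big\langle w\,p_\ell(\cdot-x),(wPw)^{k-\ell}\one_A\big\rangle\\
&\leq2e^\beta\big(p_{2\ell}(0)V\big)^{1/2}e^{-(1-2\eps)\lambda(J-2)\ell}\,.
\end{align*}
By \eqref{e:hit}, $p_{2\ell}(0)V\leq C$. Fix $J$ so large that the last expression is at most $\frac12e^{-(1-3\eps)\lambda J\ell}$, and that $\eps\Lambda J\geq1$.

Let $N'$ count the times $k\in[1,J\ell]$ after which $S_k$ is visited at least $j$ more times. Then $\PP_x(N'\geq\ell/4)\leq4J(1-1/g)^j$, and we fix $j$ so that this is at most $\frac12e^{-2\Lambda J}$. If $N>\ell/2$ and $N'<\ell/4$, the walk visits at least $\ell/(4j)$ distinct sites outside $A$ during the block.

Call a block slow if the range has at most $V$ points at its start and gains fewer than $\ell/(4j)$ points during it. We have shown that, given the past, a block is slow with probability at most $e^{-(1-3\eps)\lambda J\ell}$. There are $n=\lfloor t/(J\ell)\rfloor$ blocks. On $\{|K_t|\leq V\}$ at most $4jV/\ell$ of them are not slow. For small $\delta$ we have $4jV/\ell\leq\eps n$ and $nJ\ell\geq(1-\eps)t$. Hence
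\[
\PP(|K_t|\leq V)\leq2^n\exp\{-(1-3\eps)(1-\eps)\lambda J\ell n\}\leq\exp\{-(1-6\eps)\lambda t\}\,.\qedhere
\]
\end{proof}

To bound the probability of covering a set, we use the following consequence of a theorem of Lupu~\cite{Lu}, in the form proved by Zhai~\cite[Theorem~3.1]{Zh}. Consider a finite connected network with root $\partial$, and the Gaussian free field $\phi$ with $\phi_\partial=0$. Run the continuous time walk from $\partial$ until the time spent at $\partial$, divided by the total conductance at $\partial$, reaches $s$. Then for every vertex set $K$,
\begin{equation}\label{e:LZ}
\PP(\mbox{the walk visits all of }K)\leq\PP(\phi_x>-\sqrt{2s}\mbox{ for all }x\in K)\,.
\end{equation}
For the nearest neighbor field on a cube, the right side was evaluated by Bolthausen, Deuschel and Zeitouni~\cite{BDZ}, from whom we take the idea of passing to a sparse sublattice. Li and Shi~\cite{LSh} use Lupu's comparison to find the cost of covering the blow-up of a fixed domain by random interlacements. Here the bound must be uniform over all sets of a given size.

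\begin{lemma}\label{l:upper}
As $V\to\infty$,
\[
\sup_{|K|=V}\PP(K\subset R)\leq\exp\{-(1-o(1))\,\kappa g\Gamma V^{1-\kappa}\log V\}\,.
\]
\end{lemma}

\begin{proof}
Build a network on $K\cup\{0,\partial\}$ as follows. The conductance between $x$ and $y$ is the probability that the walk from $x$ first returns to $K\cup\{0\}$ at $y$. The conductance between $x$ and $\partial$ is the probability that it never returns. The network walk killed at $\partial$ is our walk observed on $K\cup\{0\}$. So $\phi$ has covariance $G(x-y)$, and the effective resistance between $0$ and $\partial$ is $g$. Take $s=1/2$ in \eqref{e:LZ}. With probability $1-e^{-1/(2g)}$ some excursion from $\partial$ hits $0$, and the rest of the first such excursion covers $K$ with probability $\PP(K\subset R)$. Thus
\begin{equation}\label{e:gff}
\PP(K\subset R)\leq C\,\PP(\phi_x>-1\mbox{ for all }x\in K)\,.
\end{equation}

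Fix a small $\eps>0$ and put $\sigma^2=(1-\eps)g$. There is an integer $k$ such that $\langle w,Gw\rangle\geq\sigma^2\|w\|_2^2$ for all $w$ with finite support in a coset of $k\Z^d$. Indeed, $|\widehat w|^2$ is then $2\pi/k$--periodic, so in $\langle w,Gw\rangle=(2\pi)^{-d}\int|\widehat w|^2/(1-\chi)$ we may average $1/(1-\chi)$ over the shifts by $(2\pi/k)\Z^d$. These averages dominate Riemann sums of the continuous functions $\min\{j,1/(1-\chi)\}$, whose means increase to $g$ as $j\to\infty$.

Let $K'$ be the intersection of $K$ with a coset, chosen so that $|K'|\geq V/k^d$. On $K'$ we can write $\phi$ as the sum of iid $N(0,\sigma^2)$ variables and an independent centered Gaussian field $\xi$ with covariance $G-\sigma^2I$. Let $\Phi$ be the standard normal distribution function, and set
\[
y=\sqrt{2(1-\eps)\kappa\log V}\,,\qquad m=\sigma y-1\,,\qquad w_*=\Phi'(y)/\sigma=cV^{-(1-\eps)\kappa}\,.
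\]
Since $\log\Phi$ is concave and negative, $\Phi(z)\leq e^{v(z-y)}$ for all $z\in\R$ and $0\leq v\leq\Phi'(y)$. Hence, for any $w\in[0,w_*]^{K'}$, the probability on the right of \eqref{e:gff} is at most
\[
\EE\prod_{x\in K'}\Phi\Big(\frac{\xi_x+1}{\sigma}\Big)\leq\EE\exp\Big\{\sum_xw_x(\xi_x-m)\Big\}\leq e^{-J(w)}\,,
\]
where $J(w)=m\sum_xw_x-\frac12\langle w,Gw\rangle$.

Let $w$ maximize $J$, and put $h=Gw$. The first order conditions say that $h\leq m$ where $w>0$, and $h\geq m$ at the points of $K'$ where $w<w_*$. It follows that
\[
2J(w)\geq m\sum_xw_x\geq\langle w,h\rangle\,.
\]
We may assume that $J(w)\leq m^2\Gamma V^{1-\kappa}$, as otherwise there is nothing to prove. Then $w=w_*$ on at most $2m\Gamma V^{1-\kappa}/w_*=o(V)$ sites. So $\varphi=(h/m-\eps)_+$ is at least $1-\eps$ on all but $o(V)$ points of $K'$. The function $\varphi$ has finite support, on which $(I-P)\varphi\leq w/m$. Therefore
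\[
\cD(\varphi)\leq\langle h,w\rangle/m^2\leq2J(w)/m^2=O(V^{1-\kappa})\,.
\]
By \eqref{e:chi}, $\|\varphi(\cdot+e)-\varphi\|_2^2\leq C_k\cD(\varphi)=o(V)$ for $e\in\{0,\ldots,k-1\}^d$. The sets $K'+e$ are disjoint, so $\varphi\geq1-2\eps$ on $V-o(V)$ sites. Lemma~\ref{l:iso}(ii) now gives
\[
J(w)\geq\tfrac12m^2\cD(\varphi)\geq(1-o(1))(1-\eps)^2(1-2\eps)^2\,\kappa g\Gamma V^{1-\kappa}\log V\,.\qedhere
\]
\end{proof}

The bound is attained by the sets $B_r=rB\cap\Z^d$. We show this by a change of measure of the kind used by Li and Sznitman~\cite{LSz}. As in~\cite{LSh}, the few sites which remain unvisited are covered separately.

\begin{lemma}\label{l:lower}
As $r\to\infty$, $\ \PP(B_r\subset R)\geq\exp\{-(1+o(1))\,\alpha g\Gamma r^{d-\alpha}\log r\}$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Adding a small multiple of $\exp(-\sqrt{1+|x|^2})$ to a nonnegative test function, we find a Schwartz function $F>0$ with $F\geq1$ on $B$ and $\cE(F)\leq\Gamma+\eps$, whose second derivatives on the unit ball around any $x$ are bounded by $CF(x)$. Put $h=F_r$. Discard the steps longer than $r$ and use Taylor's formula, symmetry and \eqref{e:trunc}. This gives $Ph\geq(1-Cr^{-\alpha})h$.

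The Markov chain $\widetilde p(x,y)=p(y-x)h(y)/Ph(x)$ is reversible for $\pi=h\,Ph/\Theta$, where $\Theta=\langle h,Ph\rangle$ is of order $r^d$ by \eqref{e:scale}. Its return probabilities satisfy $\widetilde p_k(x,x)\leq(1-Cr^{-\alpha})^{-k}p_k(0)$. For $k\geq k_0=2\lceil r^\alpha\rceil$, reversibility gives $\widetilde p_k(x,x)\leq\widetilde p_{k_0}(x,x)\leq Cr^{-d}$. With $\ell=\lceil r^\alpha\log^2r\rceil$ we thus have, by dominated convergence,
\[
\sup_x\sum_{k\leq\ell}\widetilde p_k(x,x)\leq g+o(1)\,.
\]
So a stationary path of length $\ell$ visits a given $x\in B_r$ with probability at least $\ell\pi(x)/(g+o(1))\geq(1-o(1))\ell/(g\Theta)$.

Take $n=\lceil(1+2\eps)\alpha g\Theta\ell^{-1}\log r\rceil$ independent paths of this kind. Note that $n$ is of order $r^{d-\alpha}/\log r$. Let $\mathcal A$ be the event that together they miss at most $r^{d-\alpha-\eps\alpha}$ points of $B_r$, and that all their endpoints lie within distance $r^2$ of the origin. By Markov's inequality and the exponential decay of $F$, the probability of $\mathcal A$ tends to one.

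Compare these paths with $n$ independent ordinary walks of length $\ell$ with initial law $\pi$. By stationarity, the relative entropy is
\[
\mathrm{Ent}=n\ell\sum_x\pi(x)\log\frac{h(x)}{Ph(x)}\leq\frac{n\ell\,\cD(h)}{\Theta}\leq(1+2\eps+o(1))\,\alpha g(\Gamma+\eps)r^{d-\alpha}\log r\,.
\]
By the entropy inequality, the ordinary walks realize $\mathcal A$ with probability at least $\exp\{-(1+o(1))(\mathrm{Ent}+\log2)\}$. The same is then true for some deterministic starting points $z_1,\ldots,z_n$.

Now ask a single walk to hit $z_1$, make $\ell$ steps, hit $z_2$, make $\ell$ steps, and so on, and finally to hit the missed points of $B_r$ one after another. By \eqref{e:hit}, on $\mathcal A$ each of these connections succeeds with conditional probability at least $cr^{-2d}$. Summing over the $n$--tuples of paths in $\mathcal A$, we see that the connections cost a factor $\exp\{-O(r^{d-\alpha})\}$ in total. As $\eps$ is arbitrary, the lemma follows.
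\end{proof}

We can now show that
\begin{equation}\label{e:logf}
-\log f(t)\sim H(t)\,.
\end{equation}
The function $V\mapsto\Lambda tV^{-\kappa}+\kappa g\Gamma V^{1-\kappa}\log t$ has minimum $H(t)$, attained at $V_t=\Lambda t/((1-\kappa)g\Gamma\log t)$. By independence,
\[
f(t)\leq\sum_{V\leq t+1}\PP(|K_t|=V)\sup_{|K|=V}\PP(K\subset R)\,.
\]
Fix a small $\delta>0$. The terms with $V\leq\delta V_t$ are at most $e^{-H(t)}$ by Lemma~\ref{l:range}, and those with $V\geq V_t/\delta$ by Lemma~\ref{l:upper}. Both lemmas apply to the other terms, and bound them by $e^{-(1-o(1))H(t)}$. Conversely, take $r=V_t^{1/d}$. By \eqref{e:box},
\[
f(t)\geq cr^{-2d}\,\PP(B_r\subset R)\,\rho(B_r)^t\,,
\]
and $\rho(B_r)\geq1-(\Lambda+o(1))r^{-\alpha}$ by \eqref{e:scale}. Lemma~\ref{l:lower} completes the proof of \eqref{e:logf}.

\subsection{Long steps and the remote past}

From here on, errors have to be small compared with $f(t)$ itself. The range $R$ contains arbitrarily large balls, and the walk may be able to reach one of them in a single step. The next lemma shows that this is not how long waits arise.

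\begin{lemma}\label{l:long}
There is $C$ such that for all large $t$, all $r\geq t^{1/\alpha}$ and all $m\geq1$,
\begin{align}
\PP\Big(K_t\subset R,\ \max_{1\leq i\leq t}|X_i|>r\Big)&\leq t^Cr^{-\alpha}f(t)\,,\label{e:long}\\
\EE\,\rho(R_m)^t&\leq m\,t^Cf(t)\,.\label{e:rho}
\end{align}
\end{lemma}

\begin{proof}
Call a step long if its length exceeds $t^{1/\alpha}$. By \eqref{e:trunc} this has probability at most $C/t$. Put $Q=Q_{t^{1+1/\alpha}}$. Consider the paths of length $t$ from $x$ which stay in a set $A$, and whose long steps occur at $k$ prescribed times and have prescribed values $z_1,\ldots,z_k$. After the $i$th long step and before the next one, such a path stays in
\[
A_i=A\cap(x+z_1+\cdots+z_i+Q)\,,\qquad0\leq i\leq k\,.
\]
On $\ell^2$, a short step within $A_i$ acts with norm at most $\rho(A_i)$, and the $i$th long step acts with norm at most $p(z_i)$. The total probability of these paths is therefore at most
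\begin{equation}\label{e:dyson}
|Q|^{1/2}\Big(\prod_ip(z_i)\Big)\max_i\rho(A_i)^{t-k}\leq|Q|^{1/2}\,2^k\Big(\prod_ip(z_i)\Big)\Big(2^{-t}+\max_i\rho(A_i)^t\Big)\,.
\end{equation}

Take $A=R$ and $x=0$. By \eqref{e:box} and \eqref{e:logf}, the last factor has mean at most $(k+1)t^Cf(t)$. Summing over the times, and over the values with $|z_i|>r$ for some $i$, we bound the left side of \eqref{e:long} by
\[
t^Cf(t)\sum_{k\geq1}\binom tk2^k(k+1)\,k\,r^{-\alpha}(C/t)^{k-1}\leq Ct^{C+1}r^{-\alpha}f(t)\,.
\]

Next take $A=R_m$, and let $\rho_*=\max_y\rho(R_m\cap(y+Q))$. Summing \eqref{e:dyson} over all times and values and using \eqref{e:PF}, we get $\rho(R_m)^t\leq C|Q|^{1/2}(2^{-t}+\rho_*^t)$. Suppose $j\leq m$ is the smallest index with $S_{-j}\in y+Q$. Then $R_m\cap(y+Q)$ is contained in $\{S_{-i}:i\geq j\}\cap(S_{-j}+Q-Q)$, which is a translate of a copy of $R\cap(Q-Q)$. By \eqref{e:box}, $\EE\rho_*^t\leq(m+1)t^Cf(t)$, and \eqref{e:rho} follows.
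\end{proof}

\begin{lemma}\label{l:past}
There is an integer $\nu\geq1$ such that, for all large $t$,
\[
\PP\big(K_t\subset R,\ S_{-k}\in K_t\mbox{ for some }k>t^\nu\big)\leq t^{-3}f(t)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{e:long}, there is $\nu_0$ with $\PP(K_t\subset R,\ \mathrm{diam}\,K_t>t^{\nu_0})\leq t^{-4}f(t)$. We condition on $K_t$ and reverse time. In view of \eqref{e:logf}, it suffices to show that
\begin{equation}\label{e:late}
\PP(\mbox{the walk covers }K\mbox{ and visits it after time }t^\nu)\leq t^{-4}\,\PP(K\subset R)+e^{-t}
\end{equation}
for every $K\ni0$ with $|K|\leq t+1$ and $\mathrm{diam}\,K\leq t^{\nu_0}$.

Let $0=\sigma_0<\sigma_1<\cdots$ be the times of the visits to $K$. From any starting point, their expected number is at most $g(t+1)$. Iterating Markov's inequality, we get $\PP(\sigma_{t^3}<\infty)\leq e^{-t}$ for large $t$. Outside this event, a visit after time $t^\nu$ forces
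\begin{equation}\label{e:gap}
t^{\nu-3}<\sigma_{j+1}-\sigma_j<\infty
\end{equation}
for some $j<t^3$. Condition on the walk up to time $\sigma_j<\infty$, and put $x=S_{\sigma_j}$. Let $\pi_y$ be the probability that a walk from $y$ covers the points of $K$ not yet visited. Then $\pi_x$ is the conditional probability that $K$ is covered, and $\pi_x\geq ct^{-d\nu_0}\pi_y$ for $y\in K$, by \eqref{e:hit}. The conditional probability that \eqref{e:gap} holds and $K$ is covered is at most
\[
\sum_{y\in K}\ \sum_{k>t^{\nu-3}}p_k(y-x)\,\pi_y\leq Ct^{1+d\nu_0-(\nu-3)(1/\kappa-1)}\,\pi_x\,.
\]
Take expectations and sum over $j<t^3$. Since $\kappa<1$, we obtain \eqref{e:late} for $\nu$ large enough.
\end{proof}

\subsection{The Gumbel domain of attraction}

The following lemma is deterministic. Its proof inserts the additional time at a randomly chosen place along the path. This is in the spirit of Kingman and Orey's proof of the strong ratio limit theorem~\cite{KO}. Inequalities between vectors or matrices are meant entrywise.

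\begin{lemma}\label{l:ratio}
Let $\eps,\eta\in(0,1)$ and $\omega\geq1$. The following holds for all large integers $t$. If $\Pi$ is a symmetric matrix of order at most $t^\omega$, with nonnegative entries and spectral radius $\rho$, and $s\in[0,t^{1-\eta}]$ is an even integer, then
\[
\big|\Pi^{t+s}\one-\rho^s\,\Pi^t\one\big|\leq\eps\rho^s\,\Pi^t\one+t^{-\omega}\rho^{t+s}\one\,.
\]
\end{lemma}

\begin{proof}
By homogeneity we can take $\rho=1$. The matrix $U=(1-1/t)\Pi^2$ has nonnegative entries and spectrum in $[0,1-1/t]$. The vector $h=\sum_{i\geq0}U^i\one$ satisfies $h\geq\one$, $Uh\leq h$ and $\|h\|_2\leq t^{1+\omega}$. Define
\[
\|A\|_h=\max_x\frac1{h(x)}\sum_y|A(x,y)|\,h(y)\,.
\]
This norm is submultiplicative and monotone in the moduli of the entries. Moreover, $\|U\|_h\leq1$ and $\|A\|_h\leq t^{1+\omega}\|A\|_{2\to2}$.

We first prove, by an interpolation of Landau--Kolmogorov type, that
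\begin{equation}\label{e:LK}
\|(I-U)U^\ell\|_h\leq Ct^{-1+\eta/2}\qquad\mbox{for }\ell\geq t^{1-\eta/4}\,,
\end{equation}
where $C$ depends only on $\eta$ and $\omega$. Put $J=\lceil t^{1-\eta/2}\rceil$ and $\bar U=J^{-1}\sum_{i<J}U^i$. Then $\|(I-U)\bar U\|_h\leq2/J$, and for any $k$,
\[
I=\bar U\sum_{i<k}(I-\bar U)^i+(I-\bar U)^k\,.
\]
By the spectral theorem,
\[
\|(I-\bar U)^kU^\ell\|_{2\to2}\leq\sup_{0\leq z\leq1}J^k(1-z)^kz^\ell\leq(Jk/\ell)^k\,.
\]
So the left side of \eqref{e:LK} is at most $2^{k+1}/J+2t^{1+\omega}(2kt^{-\eta/4})^k$. A large fixed $k$ gives \eqref{e:LK}.

Now let $n,n'\geq t/3$ be integers with $|n-n'|\leq t^{1-\eta}$. Fix a large integer $j$, write $n=j\ell+r$ with $0\leq r<j$, and put $\ell'=\ell+n'-n$. Let $A$ be the entrywise minimum of $U^\ell$ and $U^{\ell'}$, and let $\Delta=U^\ell-A\geq0$. Then $\|A\|_h\leq1$, and $\|\Delta\|_h\leq Ct^{-\eta/2}$ by \eqref{e:LK}. We have
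\[
U^{n'}=\frac1j\sum_{i=1}^jU^{(i-1)\ell}\,U^{\ell'}\,U^{(j-i)\ell}\,U^r\geq\frac1j\sum_{i=1}^j(A+\Delta)^{i-1}A\,(A+\Delta)^{j-i}\,U^r\,.
\]
Expand the right side into words of length $j$ in the letters $A$ and $\Delta$. The coefficient of a word is its proportion of letters $A$. In $U^n=(A+\Delta)^jU^r$ each word has coefficient one. All words are nonnegative matrices, so
\[
U^{n'}\geq(1-\eps)U^n-E\,,
\]
where $E$ is the contribution to $U^n$ of the words with more than $\eps j$ letters $\Delta$. Clearly $\|E\|_h\leq2^j(Ct^{-\eta/2})^{\eps j}$.

Let $v=\one$ if $t$ is even and $v=\Pi\one$ if $t$ is odd. Then $0\leq v\leq t^\omega h$. Hence $Ev\leq t^{-\omega-1}\one$ for large $t$, provided $j$ was chosen large enough. Apply the resulting inequality to the pair $\{n,n'\}=\{\lfloor t/2\rfloor,\lfloor t/2\rfloor+s/2\}$, in both orders. The factors $(1-1/t)^n$ and $(1-1/t)^{n'}$ are bounded away from zero, and their ratio tends to one. This proves the lemma with $3\eps$ in place of $\eps$, for small $\eps$.
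\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
With $\nu$ from Lemma~\ref{l:past}, put
\begin{equation}\label{e:m}
m=2(2t)^\nu\,.
\end{equation}
Write $a=a(t)$, $\rho=\rho(R_m)$ and $q(\cdot)=q_{R_m}(0,\cdot)$. By Lemma~\ref{l:past}, $\EE q(t')\sim f(t')$ uniformly for $t'\in[t,2t]$. Let $s\geq0$ be even, with $s=O(a)$, so that $s\leq t^\kappa$ for large $t$. Apply Lemma~\ref{l:ratio} to the matrix $(p(x-y))_{x,y\in R_m}$. By \eqref{e:rho}, we can take $\omega$ so large that $t^{-\omega}\EE\rho^t=o(f(t))$. Thus
\begin{equation}\label{e:ts}
f(t+s)=\EE\big[\rho^sq(t)\big]+o(f(t))\,.
\end{equation}

We claim that only the values $\rho^a\approx e^{-1}$ contribute. Fix $\eps\in(0,1)$ and a small $\delta>0$. Use \eqref{e:rho} and \eqref{e:logf} at the times $\lfloor(1\pm\delta)t\rfloor$, and recall that $t/a=(1-\kappa)H(t)$. We obtain
\begin{align*}
\EE\big[\rho^t;\,\rho^a>e^{-(1-\eps)}\big]&\leq\exp\Big\{H(t)\big[\delta(1-\kappa)(1-\eps)-(1+\delta)^{1-\kappa}+o(1)\big]\Big\}\,,\\
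\EE\big[\rho^t;\,\rho^a<e^{-(1+\eps)}\big]&\leq\exp\Big\{H(t)\big[-\delta(1-\kappa)(1+\eps)-(1-\delta)^{1-\kappa}+o(1)\big]\Big\}\,.
\end{align*}
For small $\delta$, both square brackets have limits below $-1$. Since $q(t)\leq(m+1)^{1/2}\rho^t$, the two events contribute $o(f(t))$ to $\EE q(t)$. So \eqref{e:ts} becomes
\[
f(t+s)/f(t)=e^{-s/a}+o(1)\,.
\]
By monotonicity this extends to odd $s$. It extends to negative $s=O(a)$ because $a(t+s)\sim a(t)$.

Finally, take $s=\lfloor\delta a\rfloor$. As $u$ is nonincreasing, \eqref{e:fu} gives
\[
f(t)-f(t+s)\leq s\,u(t)\leq f(t-s)-f(t)\,.
\]
Letting $t\to\infty$ and then $\delta\to0$, we get $u(t)\sim f(t)/a(t)$. The claims about $\PP(Y>t)=g\,u(t)$ now follow from those about $f$.
\end{proof}

\section{Extremes of the waiting times}\label{s:ext}

We begin by reducing the long waits to an iid sequence. It is convenient to index the waits by time. Put $Y_k^*=Y_i$ if $k=T_{i-1}$, and $Y_k^*=0$ if $k$ is not one of the $T_i$.

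Let $t$ and $n$ tend to infinity in such a way that $n\,u(t)$ converges in $(0,\infty)$. Let $m$ be as in \eqref{e:m}, and put $\ell=\lfloor\sqrt n\rfloor$. By Theorem~\ref{t:tail}, $\ell$ grows faster than any power of $t$, while $f(t)\leq t\,u(t)$ for large $t$. Call a time $k\in\Z$ \emph{fresh} if $S_k\notin\{S_{k-m},\ldots,S_{k-1}\}$. If $k$ is fresh, let $W_k$ be the minimum of $m$ and the distance to the next fresh time. Otherwise let $W_k=0$. The sequence $(W_k)$ is stationary, and $W_k$ is a function of $X_{k-m+1},\ldots,X_{k+m}$.

The $i$th block is the time interval $((i-1)\ell,i\ell]$. Its \emph{inner} times are those in $[(i-1)\ell+m,\,i\ell-m]$. Let $\Xi_i$ be the maximum of $W_k$ over these times. It depends only on the steps made in the $i$th block, so the $\Xi_i$ are iid.

\begin{lemma}\label{l:block}
In this setting, $\PP(\Xi_1>t')\sim\ell\,u(t')$ whenever $t\leq t'\leq t+O(a(t))$. Moreover, for each $c_0>0$ the following holds with probability tending to one. Every time $k\in[0,c_0n]$ with $\max\{Y_k^*,W_k\}>t$ is inner and satisfies $Y_k^*=W_k$, and no block contains two such times.
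\end{lemma}

\begin{proof}
Fix $k\geq m$ and shift it to the origin. We compare three variables: $Y_k^*$, $W_k$, and the analogue of $Y^*_k$ in which new sites are defined with respect to the whole infinite past. The last one has the tail $u$. Let $s$ be the largest integer with $K_s\subset R$. If one of the three exceeds $t$, then $s\geq t$. If also $s\leq2t$, and $K_s$ is not visited before time $-s^\nu$, then either all three are zero or all three equal $s+1$. By Lemma~\ref{l:past} and \eqref{e:logf}, the probability that one of them exceeds $t$ and they do not all agree is at most
\begin{equation}\label{e:agree}
f(2t)+\sum_{s=t}^{2t}s^{-3}f(s)=O\big(t^{-2}f(t)\big)=o(u(t))\,.
\end{equation}
In particular $\PP(W_0>t')\sim u(t')$.

Next, $W_0>t$ implies $K_t\subset R_m$. Let $\mathcal B$ be any event determined by $(X_i)_{i\leq0}$. By \eqref{e:PF} and the Cauchy--Schwarz inequality,
\[
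\PP(\mathcal B,\,W_0>t)\leq\EE\big[\one_{\mathcal B}\,q_{R_m}(0,t)\big]\leq\big((m+1)\,\PP(\mathcal B)\,\EE\rho(R_m)^{2t}\big)^{1/2}\,.
\]
Now use \eqref{e:rho} and $H(2t)\sim2^{1-\kappa}H(t)$. Since $2^{1-\kappa}>1$, there is $\gamma>0$ such that for large $t$
\begin{equation}\label{e:CS}
\PP(\mathcal B,\,W_0>t)\leq\PP(\mathcal B)^{1/2}\,u(t)^{1/2+\gamma}\,.
\end{equation}
The events $\{W_{-j}>t\}$ and $\{W_0>t\}$ are disjoint for $1\leq j\leq t$ and independent for $j\geq2m$. For $j>t$, the first of them can serve as $\mathcal B$ in \eqref{e:CS}. So the expected number of pairs of times in one block at which $W$ exceeds $t$ is at most
\begin{equation}\label{e:pairs}
C\ell m\,u(t)^{1+\gamma}+C\ell^2u(t)^2=o(\ell\,u(t))\,.
\end{equation}
Bonferroni's inequality now gives the first claim.

For every $k\geq0$ we have $\PP(\max\{Y_k^*,W_k\}>t)\leq f(t)$. Up to time $c_0n$ there are $O(nm/\ell)$ times which are not inner, and $nmf(t)/\ell\to0$. Together with \eqref{e:agree} and \eqref{e:pairs}, this proves the second claim.
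\end{proof}

Define
\begin{equation}\label{e:ab}
b_n=\min\{t\in\mathbb N:\PP(Y>t)\leq1/n\}\,,\qquad a_n=\frac{b_n}{(1-\kappa)\log n}\,.
\end{equation}
We regard point measures on $[0,\infty)\times(-\infty,\infty]$ with the vague topology. Our main result is the following.

\begin{thm}\label{t:main}
As $n\to\infty$,
\[
N_n=\sum_{i\geq1}\delta_{\left(\frac in,\,\frac{Y_i-b_n}{a_n}\right)}\cid N\,,
\]
where $N$ is a Poisson random measure with mean measure $ds\times e^{-x}dx$. Moreover,
\begin{equation}\label{e:bn}
b_n\sim\frac1\Lambda\,\frac{\big((1-\kappa)\log n\big)^{d/(d-\alpha)}}{(g\Gamma\log\log n)^{\alpha/(d-\alpha)}}\,,\qquad
a_n\sim\frac1\Lambda\Big(\frac{(1-\kappa)\log n}{g\Gamma\log\log n}\Big)^{\alpha/(d-\alpha)}\,.
\end{equation}
\end{thm}

\begin{remark}
In the definition of $N_n$, one may replace $a_n$ by its equivalent in \eqref{e:bn}. The same is not claimed for $b_n$, which has to agree with the quantile in \eqref{e:ab} up to $o(a_n)$.
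\end{remark}

\begin{proof}
By Theorem~\ref{t:tail}, $u(t+1)\sim u(t)$, and so $n\PP(Y>b_n)\to1$. Hence $H(b_n)\sim\log n$. This gives \eqref{e:bn} and $a(b_n)\sim a_n$. Using Theorem~\ref{t:tail} once more,
\[
gn\,u(b_n+a_nx)\to e^{-x}\,,\qquad x\in\R\,.
\]
Fix $x_0\in\R$, and apply Lemma~\ref{l:block} with $t=\lfloor b_n+a_nx_0\rfloor$. For $x\geq x_0$,
\[
\frac{gn}{\ell}\,\PP(\Xi_1>b_n+a_nx)\to e^{-x}\,.
\]
For a triangular array which is iid in each row, such convergence of the tails is equivalent to Poisson convergence, see~\cite[Proposition~3.21]{Res}. Thus
\[
\sum_{j\geq1}\delta_{\left(\frac{j\ell}{gn},\,\frac{\Xi_j-b_n}{a_n}\right)}\cid N\qquad\mbox{on }[0,\infty)\times(x_0,\infty]\,.
\]
Consider a bounded interval of rescaled time. By Lemma~\ref{l:block}, with probability tending to one, the waits $Y_i>t$ correspond one to one to the blocks with $\Xi_j>t$. Under this correspondence $Y_i=\Xi_j$ and $|T_{i-1}-j\ell|\leq\ell$. By \eqref{e:lln}, $i/n-j\ell/(gn)\to0$ uniformly over these pairs. So $N_n\cid N$ on $[0,\infty)\times(x_0,\infty]$, and $x_0$ was arbitrary.
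\end{proof}

\begin{example}
Let $M_n^{(k)}$ be the $k$th largest of $Y_1,\ldots,Y_n$. Counting the points of $N_n$ in $[0,1]\times(x,\infty]$, we get
\[
\PP\big(M_n^{(k)}\leq b_n+a_nx\big)\to\exp(-e^{-x})\sum_{j<k}\frac{e^{-jx}}{j!}\,.
\]
For the simple random walk, $\psi(\theta)=|\theta|^2/(2d)$. If $v_d$ is the volume of the unit ball and $j_d$ is the first positive zero of the Bessel function $J_{d/2-1}$, then
\[
\Lambda=\frac{j_d^2\,v_d^{2/d}}{2d}\,,\qquad\Gamma=\frac{(d-2)\,v_d^{2/d}}2\,.
\]
In three dimensions, $H(t)=\frac12(4\pi^2g/3)^{2/3}\,t^{1/3}(\log t)^{2/3}$. The longest wait then has order $(\log n)^3/(\log\log n)^2$, where~\cite{RDB} predicted $(\log n)^{5/3}$.
\end{example}

The prediction in~\cite{RDB} is stated for $M_n$ standardized by its mean and variance. To obtain that form we need a tail bound for $L_t$. By Lemma~\ref{l:block}, $\PP(L_t>\lceil1/u(t)\rceil)\to e^{-1}$. A run of $t$ steps without a new site for the walk restarted at time $ik$ is also such a run for the original walk. Hence $\PP(L_t>jk)\leq\PP(L_t>k)^j$, and there is $t_0$ such that
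\begin{equation}\label{e:exp}
\PP(L_t>k)\leq Ce^{-ck\,u(t)}\,,\qquad t\geq t_0\,,\ k\geq0\,.
\end{equation}

\begin{cor}\label{c:mom}
All moments of $(M_n-b_n)/a_n$ converge to those of the Gumbel law. In particular $\EE M_n\sim b_n$ and $\mathrm{Var}\,M_n\sim\pi^2a_n^2/6$, and $(M_n-\EE M_n)/\sqrt{\mathrm{Var}\,M_n}$ converges to the Gumbel law with mean zero and variance one.
\end{cor}

\begin{proof}
Put $\xi_n=(M_n-b_n)/a_n$. We first show that the complement of $\mathcal G=\{M_n\leq2b_n,\ T_n\leq2gn\}$ contributes $o(1)$ to each moment of $\xi_n$.

If $M_n>t$, the first wait longer than $t$ starts before time $nt$. For $t\geq2b_n$ we have $\log n\leq(2^{\kappa-1}+o(1))H(t)$. Therefore $\PP(M_n>t)\leq ntf(t)\leq e^{-cH(t)}$ for these $t$, which takes care of $\{M_n>2b_n\}$. On $\{M_n\leq2b_n\}$ we have $|\xi_n|\leq\log n$, so it is enough to check that $\PP(T_n>2gn)\leq Cn^{-c}$. For this purpose define the fresh times with $m=\lfloor\sqrt n\rfloor$. Their number in $[1,2gn]$ has mean at least $2n-1$ and variance $O(nm)$. By \eqref{e:hit}, the expected number of them at which the site is not new is $O(nm^{1-1/\kappa})$. The inequalities of Chebyshev and Markov give the required bound.

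It remains to show that $\PP(|\xi_n|>x,\,\mathcal G)\leq Ce^{-cx}$ for $3\leq x\leq\log n$. By Theorem~\ref{t:tail}, if $t_0$ and $n$ are large, both $f$ and $u$ fall by at least a half over any interval of length $3a_n$ in $[t_0,2b_n]$. For the lower tail, take $t=\max\{t_0,\lfloor b_n-xa_n\rfloor\}$. Then $n\,u(t)\geq cx$. Since $M_n\leq t$ implies $L_t>n$, the bound follows from \eqref{e:exp}. For the upper tail, take $j=\lceil a_n\rceil$ and $t=\lfloor b_n+xa_n\rfloor-j$. We may assume that $t\leq2b_n$. On $\{\xi_n>x\}\cap\mathcal G$, at least $j$ times in $[0,2gn]$ are followed by $t$ steps without a new site. By Markov's inequality, this has probability at most
\[
Cnf(t)/j\leq Cf(t)/f(b_n)\leq Ce^{-cx}\,.\qedhere
\]
\end{proof}

\section{Lifetime and final position of the starving random walk}\label{s:starve}

Recall the lifetime $L_t$ and the food intake $I_t$ from \eqref{e:life}. Let $Z$ be the stable L\'evy process with $\EE e^{i\theta\cdot Z(s)}=e^{-s\psi(\theta)}$, and let $\tau$ be an independent exponential variable with mean one.

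\begin{thm}\label{t:starve}
Put $n_t=1/u(t)$. As $t\to\infty$,
\[
\Big(\frac{L_t}{n_t},\ \frac{I_t}{n_t},\ \frac{S_{L_t}}{n_t^{1/\alpha}}\Big)\cid\Big(\tau,\ \frac\tau g,\ Z(\tau)\Big)\,.
\]
All moments of the first two coordinates converge. In particular $\EE L_t\sim g\,\EE I_t\sim n_t$, and
\[
\log\EE L_t\sim\Big(\frac{d\Lambda t}{d-\alpha}\Big)^{1-\alpha/d}(g\Gamma\log t)^{\alpha/d}\,.
\]
\end{thm}

\begin{remark}
The limiting position has characteristic function $1/(1+\psi)$. This is a multivariate Laplace law for $\alpha=2$ and a Linnik law for $\alpha<2$. In the latter case, steps of size $n_t^{1/\alpha}$ occur about as often as fatal waits. The independence of $Z$ and $\tau$ reflects the fact that the two kinds of events do not occur together.
\end{remark}

\begin{proof}
We use the blocks of Lemma~\ref{l:block} with $n=n_t$, so that $\PP(\Xi_1>t)\sim\ell/n$. We first show that, for each $\delta>0$,
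\begin{equation}\label{e:osc}
\PP\Big(\Xi_1>t,\ \max_{j\leq\ell}|S_j|>4\delta n^{1/\alpha}\Big)=o(\ell/n)\,.
\end{equation}
Fix an inner time $k$, and cut the block at the times $k-m$, $k$ and $k+t$. If the maximum in \eqref{e:osc} is that large, then within one of the four pieces the walk moves farther than $\delta n^{1/\alpha}$ from the initial point of the piece. We bound the probability that this happens together with $W_k>t$.

The first and the last piece are independent of $\{W_k>t\}$, so \eqref{e:trunc} gives the bound $O(\ell/n^2)$. For the second piece, \eqref{e:trunc} and \eqref{e:CS} give $O((m/n)^{1/2}n^{-1/2-\gamma})$. The third piece must contain a step longer than $\delta n^{1/\alpha}/t$, and \eqref{e:long} gives $O(t^Cf(t)/n)$. Each of these bounds is $o(1/n)$. Summation over $k$ proves \eqref{e:osc}.

By \eqref{e:ass} and \eqref{e:osc},
\[
\zeta:=\EE\big[e^{i\theta\cdot S_\ell/n^{1/\alpha}};\,\Xi_1\leq t\big]=\chi(\theta n^{-1/\alpha})^\ell-(1+o(1))\frac\ell n=1-\big(1+\psi(\theta)+o(1)\big)\frac\ell n\,.
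\]
Let $J$ be the first index with $\Xi_J>t$. Since the blocks are iid, for $\lambda\geq0$,
\[
\EE\exp\Big\{-\frac{\lambda(J-1)\ell}{n}+\frac{i\theta\cdot S_{(J-1)\ell}}{n^{1/\alpha}}\Big\}=\frac{\PP(\Xi_1>t)}{1-e^{-\lambda\ell/n}\zeta}\to\frac1{1+\lambda+\psi(\theta)}\,.
\]
The limit equals $\EE\exp\{-\lambda\tau+i\theta\cdot Z(\tau)\}$. In particular $J\ell/n$ is tight. By Lemma~\ref{l:block}, the time $L_t$ lies in block $J$ with probability tending to one. The steps of that block are distributed as those of the first block given $\Xi_1>t$. So \eqref{e:osc} shows that $(S_{L_t}-S_{(J-1)\ell})/n^{1/\alpha}\to0$ in probability. This proves the joint convergence of the first and the third coordinate. For the second, note that $t=o(n)$, so that $I_t/L_t\to1/g$ in probability by \eqref{e:life} and \eqref{e:lln}.

Convergence of the moments follows from \eqref{e:exp} and $I_t\leq L_t$. Finally, $\log n_t\sim H(t)$ by Theorem~\ref{t:tail}.
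\end{proof}

\end{document}
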